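\documentclass{jps-cp}
\usepackage{amsmath}
\usepackage{txfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ran}{\mathrm{Ran}\,}

\title{Doubly Heavy Baryons Expanded beyond the First Order in $1/m_Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abst{We study the Foldy-Wouthuysen-Tani Hamiltonian of a $QQq$ baryon with Coulomb, heavy-light Breit, and linear scalar potentials, with the light quark restricted to positive energies. For $0<\alpha_s\le 0.27$ we prove a large-$m_Q$ expansion of its masses and wave functions. Both the $\rho$ and $\lambda$ modes follow from this Hamiltonian, and the $1/m_Q$ correction is given by explicit radial integrals. When the light quark has $j=1/2$, the next term in the mass is proportional to $m_Q^{-2\gamma}$ with $\gamma=\sqrt{1-(4\alpha_s/3)^2}$. Its coefficient is the strength of the $\lambda$ mode wave function at the origin times a constant that depends only on $\alpha_s$ and $J$. Except at finitely many couplings, neither these masses nor their hyperfine splittings have an expansion in integer powers through $1/m_Q^2$.}

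\kword{doubly heavy baryon, heavy quark expansion, Dirac equation, hyperfine splitting}

\begin{document}
\maketitle

\section{Introduction}
Heavy quark symmetry relates a baryon $QQq$ to a heavy-light meson, because two very heavy quarks act on the light one as a single color source \cite{SW}. For mesons, Matsuki and Morii \cite{MM} used the Foldy-Wouthuysen-Tani (FWT) transformation to expand a potential model formally through $1/m_Q^2$. Matsuki \cite{Matsuki} proposed the same expansion for $QQq$. He obtained the lowest order equation for the $\lambda$ mode and left the $\rho$ mode to other models. A later paper on mixing angles \cite{magic} also stays at the lowest order.

Corrections are known in other frameworks. Ebert et al.\ \cite{Ebert} assumed a quark-diquark structure and expanded in the inverse diquark mass. Effective field theories give a Coulombic diquark and its $1/m_Q$ couplings \cite{BVR,FM}, corrections to the hyperfine splitting \cite{MeMo}, and a Born-Oppenheimer description \cite{ST}. Closest to our result is the work of An and Wise \cite{AW}, who found a contact term of order $1/(\alpha_sm_Q^2)$ due to the diquark size, together with its one-loop running. These works rest on model assumptions or power counting and do not bound the remainder.

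In this article we derive the expansion from the three-body Hamiltonian, with controlled remainders and without expanding in $\alpha_s$. The program of Ref.~\cite{Matsuki} turns out to be correct through $1/m_Q$, after which a fractional power appears. The exponent $2\gamma$ is familiar from the shift of atomic levels by a static extended nucleus \cite{RB,Shabaev}. Here the source recoils and can be excited, and these effects enter at the same order as its size.

\section{Formulation}
Let quarks 1 and 2 be identical with mass $m=m_Q$, and let $\vec\alpha,\beta,\vec\Sigma$ act on the light quark 3. We put
\[
 \kappa=\frac{2\alpha_s}{3},\quad Z=2\kappa,\quad \gamma=\sqrt{1-Z^2},\quad
 V(r)=-\frac{\kappa}{r},\quad S(r)=\frac{r}{a^2}+b .
\]
We assume $0<\alpha_s\le0.27$, that is, $\kappa\le0.18$. The parameters $a>0$, $b$, and $m_q$ are arbitrary and fixed. The $\rho$ and $\lambda$ coordinates are $\vec r=\vec r_1-\vec r_2$ and $\vec x=\vec r_3-(\vec r_1+\vec r_2)/2$, with momenta $\vec q$ and $\vec p$. In the rest frame, $\vec p_{1,2}=\pm\vec q-\vec p/2$. The heavy-light separations are $\vec z_{1,2}=\vec x\mp\vec r/2$.

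For each heavy-light pair we take the scalar, Coulomb, and Breit interaction of Ref.~\cite{MM}, and between the heavy quarks the static potential $S+V$. The FWT transformation through $1/m$ gives
\begin{gather}
 H=2m+\sum_{i=1,2}\frac{[\vec\sigma_i\cdot(\vec p_i+\vec A_i)]^2}{2m}+S(r)+V(r)
 +\vec\alpha\cdot\vec p+\beta m_q+\sum_{i=1,2}[\beta S(z_i)+V(z_i)],\label{H}\\
 \vec A_i=\vec A(\vec z_i),\qquad
 \vec A(\vec z)=\frac{\kappa}{2z}\,[\vec\alpha+(\vec\alpha\cdot\vec n)\vec n],\qquad \vec n=\vec z/z .\nonumber
\end{gather}
The term quadratic in $\vec A$ comes from the negative components of a heavy quark. Since $\mathrm{div}\vec A=0$, the square in Eq.~(\ref{H}) equals $p_i^2+2\vec A_i\cdot\vec p_i+B_i(\vec z_i)$, where
\begin{equation}
 B_i(\vec z)=\frac{\kappa}{z^2}\,\vec\sigma_i\cdot(\vec n\times\vec\alpha)
 +\frac{\kappa^2}{z^2}\left[\frac32-\vec\sigma_i\cdot\vec\Sigma+\frac12(\vec\sigma_i\cdot\vec n)(\vec\Sigma\cdot\vec n)\right].\label{B}
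\end{equation}

The $\lambda$ mode Hamiltonian of Ref.~\cite{Matsuki} is
\[
 h=\vec\alpha\cdot\vec p+\beta\mu(x)-Z/x,\qquad \mu=m_q+2S .
\]
Its eigenfunctions are $x^{-1}(u,\,-iv\,\vec\sigma\cdot\vec n)^T\Omega_k$ with real $u,v$, where $(\vec\sigma\cdot\vec L+1)\Omega_k=-k\Omega_k$ and $j=|k|-1/2$. Because $h$ is unbounded below, we adopt the no-pair prescription \cite{Sucher}. Let $\Pi$ project on the positive spectrum of $h$. Then $H$ means the operator defined by the quadratic form (\ref{H}) on those states in $\Ran\Pi$ that are symmetric under $1\leftrightarrow2$, color being antisymmetric. Lemma~\ref{stab} shows that this form is closed and bounded below.

The $\rho$ mode is found by setting $\vec y=m\vec r$. The heavy kinetic energy and $V(r)$ are then both of order $m$, and their sum is $m(h_\rho-\kappa^2/4)$ with
\[
 h_\rho=-\Delta_y-\kappa/y+\kappa^2/4 .
\]
This operator has the ground state $\phi=(\kappa^3/8\pi)^{1/2}e^{-\kappa y/2}$ with eigenvalue zero, followed by a gap $3\kappa^2/16$. In this state the diquark spin $\vec s_\rho=(\vec\sigma_1+\vec\sigma_2)/2$ must be 1. We write $\phi_m(\vec r)=m^{3/2}\phi(m\vec r)$ and
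\[
 M_0=\left(2-\frac{\alpha_s^2}{9}\right)m+b,\qquad
 H_1=\frac{9}{2\alpha_sa^2}+\frac{p^2}{4}-\vec A(\vec x)\cdot\vec p+\frac12\sum_iB_i(\vec x).
\]

Fix a sector $(J^P,J_z)$. Let $\psi$ be a normalized eigenfunction of $h$ with eigenvalue $E_0>0$, coupled with $s_\rho=1$ to this sector. We assume that $E_0$ is simple in the sector, which only excludes a coincidence of levels with different $k$. Put
\[
 N^2=\lim_{x\to0}\,(u^2+v^2)/x^{2\gamma}.
\]
This number is positive for $j=1/2$ and zero for $j\ge3/2$.

\begin{theorem}\label{main}
For large $m$, the spectrum of $H$ in this sector and in a fixed small interval around $M_0+E_0$ is one simple eigenvalue,
\begin{equation}
 M=M_0+E_0+\frac{E_1}{m}+\frac{c_JN^2}{m^{2\gamma}}+o(m^{-2\gamma}).\label{mass}
\end{equation}
The constants $c_{1/2}$ and $c_{3/2}$, given by Eq.~(\ref{cJ}), depend only on $\alpha_s$. The first order coefficient is
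\begin{align}
 E_1={}&\frac{9}{2\alpha_sa^2}+\int_0^\infty\! dx\left[\frac{u'^2+v'^2}{4}+\kappa\frac{uv'-vu'}{x}
 +\frac{(k^2+6\kappa^2)(u^2+v^2)+k(u^2-v^2)-4\kappa kuv}{4x^2}\right]\nonumber\\
 &+\frac{J(J+1)-j(j+1)-2}{2j(j+1)}\int_0^\infty\frac{dx}{x^2}
 \left[2\kappa kuv+\frac{\kappa^2}{4}\left\{(4k-1)u^2-(4k+1)v^2\right\}\right].\label{E1}
\end{align}
The eigenfunction, normalized by $\la\phi_m\psi,\Psi\ra=1$, satisfies in $L^2$
\begin{equation}
 \Psi=\phi_m\left[\psi-\frac1m(h-E_0)_\perp^{-1}\Pi H_1\psi\right]+O(m^{-\gamma-1/2}),\label{wf}
\end{equation}
where $\perp$ means that the state $\psi$ is omitted. Conversely, in any bounded range of $M-M_0$, all spectral points in the sector approach positive eigenvalues of $h$.
\end{theorem}

\begin{theorem}\label{nonzero}
The $c_J$ are real analytic on $0<\alpha_s\le0.27$, and as $\alpha_s\to0$,
\begin{equation}
 c_J=\frac{3}{2\alpha_s}+O(1),\qquad c_{3/2}-c_{1/2}\to-\frac1{4\pi}.\label{weak}
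\end{equation}
Hence $c_{1/2}$, $c_{3/2}$, and their difference vanish for at most finitely many $\alpha_s$.
\end{theorem}

We prove Theorem~\ref{main} in Sect.~3 and Theorem~\ref{nonzero} in Sect.~4.

\section{Derivation of the expansion}
Below, $C$ and $\delta$ denote positive constants independent of $m\ge1$, and $\la O\ra$ is the quadratic form of $O$ in the state at hand. We often use the Hardy and Kato inequalities, $z^{-2}\le4p^2$ and $z^{-1}\le(\pi/2)|p|$, which hold for any center \cite{Kato}.

\begin{flushleft}
1) The light quark
\end{flushleft}

Let $h_0=h+Z/x$ and $D=\vec\alpha\cdot\vec p-Z/x$. The operator $h_0$ is essentially self-adjoint on $C_c^\infty$, since its potential is smooth up to a bounded term \cite{Thaller}. We have $h_0^2=p^2+\mu^2+i\beta\vec\alpha\cdot\nabla\mu$, where the last term is bounded. As the square root is operator monotone,
\begin{equation}
 |p|\le|h_0|+C,\qquad |\mu|\le|h_0|+C.\label{mod}
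\end{equation}
The Coulomb term has relative bound at most $2Z<1$. Thus $h$ and $D$ are self-adjoint with core $C_c^\infty$, the norms $\|Df\|$ and $\|pf\|$ are equivalent, and
\begin{equation}
 \|pf\|+\|xf\|\le C(\|hf\|+\|f\|).\label{graph}
\end{equation}
In particular, $h$ has compact resolvent and a complete set of eigenfunctions.

Applying Eq.~(\ref{graph}) to $\psi$ times bounded approximations of $(1+x)^n$ shows, by induction on $n$, that all moments of $\psi$ are finite. By the radial equation, $u$, $v$, and their derivatives decay faster than any power. At the origin, $u$ and $v$ are $x^{\sqrt{k^2-Z^2}}$ times convergent power series. For $|k|=1$ we write the leading term of $\psi$ there as $N\psi_*$. Then $\psi_*$ is homogeneous of degree $\gamma-1$, has norm one on the unit sphere, and solves $D\psi_*=0$. For $|k|\ge2$ we set $N\psi_*=0$. In both cases,
\begin{equation}
 [\psi-N\psi_*]_\nu<\infty\quad(\gamma\le\nu<1),\qquad\text{where}\quad
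 [f]_\nu=\max_{l=0,1,2}\ \sup_{\vec x}\ x^{1-\nu+l}|\nabla^lf| .\label{lead}
\end{equation}

\begin{lemma}\label{proj}
For $f\in\Ran\Pi$ we have $\la h_0\ra\ge\frac23\la|h_0|\ra-C\|f\|^2$. If $\Pi_Z$ projects on the positive spectrum of $D$, then $\la\vec\alpha\cdot\vec p\ra\ge\frac23\la|p|\ra$ on $\Ran\Pi_Z$.
\end{lemma}

\noindent\textit{Proof.} We first use a Mellin transform, in the manner of Ref.~\cite{MoMu}. In the channel $k$, the operator $xD$ acts on $x^s$, with $s=1/2+i\tau$, as the matrix
\[
 \begin{pmatrix}-Z&k-s\\k+s&-Z\end{pmatrix}.
\]
Put $w=k^2+\tau^2\ge1$ and $d=Z^2+1/4<0.38$. The smallest singular value is at least the modulus of the determinant divided by the Frobenius norm, hence at least $(w-d)/\sqrt{2(w+d)}>0.37$. Therefore $\|Zf/x\|\le0.98\|Df\|$. Using this after a smooth cutoff near the origin gives $\|Zf/x\|\le0.98\|hf\|+C\|f\|$, and so
\begin{equation}
 \|Zf/x\|^2\le\|hf\|^2+C\|f\|^2.\label{hd}
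\end{equation}

Let $\Lambda$ project on the negative spectrum of $h_0$. For $f\in\Ran\Pi$, integrating the derivative of $e^{-\tau|h_0|}\Lambda e^{-\tau h}f$ yields
\[
 \Lambda f=-\int_0^\infty e^{-\tau|h_0|}\Lambda\,\frac Zx\,e^{-\tau h}f\,d\tau .
\]
We use the Schwarz inequality, the bound $\int_0^\infty\||h_0|^{1/2}e^{-\tau|h_0|}g\|^2d\tau\le\|g\|^2/2$, and Eq.~(\ref{hd}). As the positive spectrum of $h$ is separated from zero, they give
\[
 \||h_0|^{1/2}\Lambda f\|^2\le\tfrac14\la h\ra+C\|f\|^2 .
\]
Since $\la|h_0|\ra=\la h_0\ra+2\||h_0|^{1/2}\Lambda f\|^2$ and $h\le h_0$, the first claim follows. For $D$ the same argument holds with $C=0$. $\square$

\begin{flushleft}
2) Stability at the diquark scale
\end{flushleft}

Let $\vec X=m\vec x$ and $(U\Psi)(\vec y,\vec X)=m^{-5/2}\Psi(\vec y/m,\vec X/m)$, so that $\|U\Psi\|^2=m\|\Psi\|^2$. We keep the same letters for momenta and separations in the new variables. The operator $L=H-M_0$ then satisfies
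\begin{equation}
 \la\Psi,L\Psi\ra=\la U\Psi,\cK U\Psi\ra+\la\Psi,(\beta\mu+G)\Psi\ra .\label{split}
\end{equation}
Here $a^2G=r+\beta(z_1+z_2-2x)$, and $\cK=h_\rho+D+R$ is independent of $m$, with
\begin{equation}
 R=\frac{p^2}{4}+W+\frac12\sum_i\left[B_i(\vec z_i)-\vec A_i\cdot\vec p\,\right]+(\vec A_1-\vec A_2)\cdot\vec q,\qquad
 W=\frac ZX-\frac{\kappa}{z_1}-\frac{\kappa}{z_2}.\label{R}
\end{equation}
We note that $0\le z_1+z_2-2x\le\min\{r,r^2/(4x)\}$, so that $0\le G\le2r/a^2$. Define
\[
 \|\eta\|_\cX^2=\la\eta,(h_\rho+|p|+p^2/4)\eta\ra,\qquad
 \|\Psi\|_m^2=\|U\Psi\|_\cX^2+\la\Psi,(1+x+G)\Psi\ra .
\]
Let $\cX$ be the completion of $C_c^\infty$ in the first norm, and let $\|\cdot\|_*$ be the dual norm. The projector $\Pi_Z$ is bounded on $\cX$, because it commutes with $D$.

The next lemma excludes a collapse of the light quark into the diquark.

\begin{lemma}\label{stab}
The form $\cK$ is bounded on $\cX$, and $\la\eta,\cK\eta\ra\ge\delta\|\eta\|_\cX^2$ on $\Pi_Z\cX$. On $\Ran\Pi$,
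\[
 \delta\|\Psi\|_m^2\le\la\Psi,(L+C)\Psi\ra\le\delta^{-1}\|\Psi\|_m^2 .
\]
\end{lemma}

\noindent\textit{Proof.} Put $\vec g_i=\nabla_i\ln\phi$ and $\vec p_i{}'=\vec p_i+i\vec g_i$, where $\nabla_i$ acts on the position of quark $i$. Then $|\vec g_i|=\kappa/2$, and $h_\rho\phi=0$ gives $\frac12\sum_i\|\vec p_i{}'\eta\|^2=\la h_\rho+p^2/4\ra$. Since $\vec A_i$ is Hermitian,
\begin{gather*}
 \la\cK\ra=\tfrac12(Q_1+Q_2)+\la\vec\alpha\cdot\vec p-\kappa/z_1-\kappa/z_2\ra,\\
 Q_i=\|\vec p_i{}'\eta\|^2+2\,\mathrm{Re}\la\vec p_i{}'\eta,\vec A_i\eta\ra+\la B_i\ra .
\end{gather*}
The Hardy and Kato inequalities now give the upper bounds. They also give, uniformly in $\kappa$,
\begin{equation}
 |\la\cK-h_\rho-\vec\alpha\cdot\vec p-p^2/4\ra|\le C\kappa\|\eta\|_\cX^2 .\label{smallk}
\end{equation}

To bound $Q_i$ from below we drop the index $i$ and introduce
\[
 \vec F=\frac{\kappa}{2z}(\vec\alpha\times\vec\sigma)_T+\frac{2\kappa^2}{z}\vec n,
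\]
where $T$ denotes the part transverse to $\vec n$. With $\nabla_i=-\nabla_z$, the Pauli algebra gives
\[
 \nabla_i\cdot\vec F=\frac{\kappa\,\vec\sigma\cdot(\vec n\times\vec\alpha)-2\kappa^2}{z^2},\qquad
 (\vec A-i\vec F)\cdot(\vec A+i\vec F)=\frac{\kappa^2}{z^2}\left(\frac52-\vec\sigma\cdot\vec\Sigma+4\kappa^2\right).
\]
Partial integration gives $2\,\mathrm{Re}\la\vec p\,'\eta,i\vec F\eta\ra=\la\nabla_i\cdot\vec F+2\vec g\cdot\vec F\ra$. Comparing with Eq.~(\ref{B}), we obtain
\[
 Q=\|(\vec p\,'+\vec A+i\vec F)\eta\|^2
 +\left\la\frac{\kappa^2}{z^2}\left[1-4\kappa^2+\frac12(\vec\sigma\cdot\vec n)(\vec\Sigma\cdot\vec n)\right]\right\ra-2\la\vec g\cdot\vec F\ra .
\]
The bracket is at least $1/2-4\kappa^2>0$, and $|\vec A+i\vec F|\le C\kappa/z$. The first two terms together are therefore at least $\delta\|\vec p\,'\eta\|^2$. Also $|2\vec g\cdot\vec F|\le(\kappa^2+2\kappa^3)/z$. Equation~(\ref{split}) and Kato's inequality give
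\[
 \la L\ra\ge\delta\la U\Psi,(h_\rho+p^2/4)U\Psi\ra+\la h_0+G\ra-\pi(\kappa+\kappa^2/2+\kappa^3)\la|p|\ra .
\]
For $\kappa\le0.18$ the last coefficient is below $0.64$, which is less than $2/3$. Lemma~\ref{proj} and Eq.~(\ref{mod}) complete the proof for $L$. The proof for $\cK$ is the same, with $\mu=G=0$. $\square$

\begin{flushleft}
3) Coupling between the two modes
\end{flushleft}

For a function $O$ of $\vec X$, let $\widetilde O=\frac12[O(\vec X+\vec y/2)+O(\vec X-\vec y/2)]-O(\vec X)$. The effect of the diquark size is described by
\[
 t(g,f)=\int d^3y\,\phi^2\int d^3X\ g^\dagger\Big[W+\frac12\sum_i\widetilde B_i-\widetilde{\vec A}\cdot\vec p\,\Big]f .
\]

\begin{lemma}\label{src}
Let $\chi$ be a bound state of $h_\rho$, and let $1/2<\nu,\nu'<1$. Then
\[
 \|R\chi f\|_*\le C\min\{[f]_\nu,\|pf\|\},\qquad |t(g,f)|\le C\min\{[g]_{\nu'},\|pg\|\}\,[f]_\nu .
\]
\end{lemma}

\noindent\textit{Proof.} Put $\omega=1/X+1/z_1+1/z_2$. By the Hardy and Kato inequalities, any function $\Theta(\vec y,\vec X)$ obeys
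\begin{equation}
 \|\Theta\|_*^2\le C\int d^3y\,d^3X\,\frac{|\Theta|^2}{\omega+\omega^2}.\label{dual}
\end{equation}
We have $|W|+|\vec A_1-\vec A_2|\le C\kappa y\omega^2$, and both $\chi$ and $\nabla\chi$ decay exponentially. Hence $|R\chi f|\le Ce^{-\delta y}\omega^2X^{\nu-1}[f]_\nu$. Next, $\omega^4/(\omega+\omega^2)$ is bounded by a constant times the sum of $z^{-2}(1+z)^{-1}$ over $z=X,z_1,z_2$. The overlap of two radially decreasing functions is largest when their centers agree. So, uniformly in $\vec y$,
\begin{equation}
 \int d^3X\,\frac{\omega^4X^{2\nu-2}}{\omega+\omega^2}\le C\int_0^\infty\frac{X^{2\nu-2}}{1+X}\,dX\le\frac{C}{(2\nu-1)(1-\nu)} .\label{rearr}
\end{equation}
This proves the bound by $[f]_\nu$. For the bound by $\|pf\|$, treat $p^2/4$ by the Schwarz inequality. The other terms are at most $Ce^{-\delta y}(\omega^2|f|+\omega|\nabla f|)$, and Hardy's inequality applies.

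For $t$, the function $\varrho=|W|+\sum_i|\widetilde B_i|+|\widetilde{\vec A}|/X$ is $O(\omega^2)$ near the three centers and $O(X^{-3})$ at infinity. Thus $\int\varrho X^{\nu+\nu'-2}d^3X$ and $\int\varrho^2\omega^{-2}X^{2\nu-2}d^3X$ converge. By scaling, they are bounded by sums of positive powers of $y$. The first integral gives the bound with $[g]_{\nu'}$. The second, with $\|\omega g\|\le C\|pg\|$, gives the other. $\square$

For a $\lambda$ mode function $\theta$ put $\theta^{(m)}(\vec X)=\theta(\vec X/m)/m$. Then $U\phi_m\theta=\phi\,\theta^{(m)}$ and $\|p\theta^{(m)}\|=m^{-1/2}\|p\theta\|$. By Eq.~(\ref{lead}), the function $f_m=m^\gamma\psi^{(m)}$ obeys $[f_m-N\psi_*]_\nu=O(m^{\gamma-\nu})$ for $\gamma<\nu<1$. With $s=R\phi\psi_*$, Lemma~\ref{src} implies
\begin{equation}
 \|R\phi f_m-Ns\|_*\to0,\qquad t(f_m,f_m)\to N^2t(\psi_*,\psi_*).\label{conv}
\end{equation}

Define the residual
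\[
 \ell_\theta(\Theta)=\la\Theta,(L-h)\phi_m\theta\ra=\la U\Theta,R\phi\,\theta^{(m)}\ra+\la\Theta,G\phi_m\theta\ra .
\]
Since $\|G\phi_m\theta\|\le C\|\theta\|/m$, we have
\begin{equation}
 |\ell_\theta(\Theta)|\le Cm^{-1/2}\|\theta\|_{H^1}\|\Theta\|_m,\qquad |\ell_\psi(\Theta)|\le Cm^{-\gamma}\|\Theta\|_m .\label{res}
\end{equation}
The last term of $R$ has zero average in $\phi$, because $\mathrm{div}\vec A=0$. The average of $y$ is $3/\kappa$. Hence
\begin{equation}
 \ell_\psi(\phi_m\theta)=\la\theta,H_1\psi\ra/m+t(\theta^{(m)},\psi^{(m)})+O(m^{-2})\|\theta\| .\label{first}
\end{equation}

\begin{flushleft}
4) First order masses and wave functions
\end{flushleft}

We work in the fixed sector. Let either $E=E_0$ and $\Phi=\phi_m\psi$, or let $E$ be a real number that is not a positive eigenvalue of $h$ there and $\Phi=0$. We claim that, for large $m$ and all $\Xi\perp\Phi$,
\begin{equation}
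 \|\Xi\|_m\le C\sup_{\Theta\perp\Phi}\frac{|\la\Theta,(L-E)\Xi\ra|}{\|\Theta\|_m}.\label{inv}
\end{equation}
If not, there is a sequence with $m\to\infty$ and $\|\Xi\|_m=1$ along which the supremum tends to zero. Let $\zeta=\int\phi_m\Xi\,d^3r$. The gap of $h_\rho$ gives
\begin{equation}
 \|\Xi-\phi_m\zeta\|\le Cm^{-1/2}\|\Xi\|_m .\label{gap}
\end{equation}
Since $\la\zeta,(1+|p|+x)\zeta\ra$ is bounded, a subsequence of $\zeta$ converges in $L^2$. Test with $\Theta=\phi_m\theta$, where $\theta$ is an eigenfunction of $h$ with a positive eigenvalue other than $E$. By Eq.~(\ref{res}), the limit is orthogonal to every such $\theta$. When $E=E_0$ it is also orthogonal to $\psi$. The limit thus vanishes, and $\|\Xi\|\to0$. Taking $\Theta=\Xi$ and using Lemma~\ref{stab} gives $\|\Xi\|_m\to0$, a contradiction.

By Eq.~(\ref{inv}), the spectral subspace of $L$ for a small interval around $E$ contains no nonzero vector orthogonal to $\Phi$. For $\Phi=0$ this proves the last statement of Theorem~\ref{main}. For $E=E_0$ the subspace has dimension at most one. It is nonzero for large $m$, because Eq.~(\ref{res}) and Lemma~\ref{stab} give
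\begin{equation}
 \|(L+C)^{-1/2}(L-E_0)\Phi\|\le Cm^{-\gamma}.\label{conc}
\end{equation}
There is therefore one eigenvalue $e=M-M_0\to E_0$, with eigenfunction $\Psi=\Phi+\Xi$ and $\Xi\perp\Phi$. The eigenvalue equation reads
\begin{equation}
 \la\Theta,(L-e)\Xi\ra=-\ell_\psi(\Theta)+(e-E_0)\la\Theta,\Phi\ra .\label{eig}
\end{equation}
Using it in Eq.~(\ref{inv}), and then taking $\Theta=\Phi$, we find
\begin{equation}
 \|\Xi\|_m\le Cm^{-\gamma},\qquad e-E_0=\ell_\psi(\Phi)+\overline{\ell_\psi(\Xi)}=\frac{\la\psi,H_1\psi\ra}{m}+O(m^{-2\gamma}).\label{shift}
\end{equation}

To evaluate $E_1=\la\psi,H_1\psi\ra$, note that $\vec\alpha\cdot\vec p$ maps $(u,v)$ to $(-v'+kv/x,\ u'+ku/x)$, so that
\[
 \la\vec A\cdot\vec p\,\ra=\kappa\int_0^\infty\left[\frac{vu'-uv'}{x}+\frac{kuv}{x^2}\right]dx .
\]
The upper and lower components have orbital angular momentum squared $k(k+1)$ and $k(k-1)$, which gives $\la p^2\ra$. The density of $\vec n\times\vec\alpha$ is $-2uvx^{-2}\,\Omega_k^\dagger\vec\sigma_T\Omega_k$. The projection theorem, with $\vec j\cdot\vec\sigma=1/2\mp k$ for the two components and $(\vec j\cdot\vec n)(\vec\sigma\cdot\vec n)=1/2$, then gives Eq.~(\ref{E1}).

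Finally take $\Theta=\phi_m\theta$ in Eq.~(\ref{eig}), where $\theta=\Pi\theta$ is orthogonal to $\psi$ and lies in the domain of $h$. Equations~(\ref{res}), (\ref{first}), and (\ref{shift}) and Lemma~\ref{src} give
\[
 \la(h-E_0)\theta,\zeta\ra=-\la\theta,H_1\psi\ra/m+O(m^{-\gamma-1/2})\|\theta\|_{H^1}.
\]
Here $\|\theta\|_{H^1}\le C\|(h-E_0)\theta\|$, and $H_1\psi$ lies in $H^{-1}$ by Hardy's inequality. Together with Eq.~(\ref{gap}), this proves Eq.~(\ref{wf}).

\begin{flushleft}
5) The term of order $m^{-2\gamma}$
\end{flushleft}

By Eq.~(\ref{shift}), $\xi_m=m^\gamma U\Xi$ is bounded in $\cX$. Let $\xi$ be a weak limit point. In the scaled variable, $\Pi$ becomes the positive spectral projector $\Pi^{(m)}$ of $h^{(m)}=D+\beta\mu(X/m)/m$. On the core $C_c^\infty$ we have $h^{(m)}\to D$, and $D$ has no zero mode. Hence $\Pi^{(m)}\to\Pi_Z$ strongly (Ref.~\cite{Kato}, Chap.~VIII).

We need a stronger convergence. For $g,g'\in C_c^\infty$ and $f=\Pi^{(m)}g-g'$, the scaled form of Eq.~(\ref{graph}) gives
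\[
 \|pf\|+m^{-2}\|Xf\|\le C\|\Pi^{(m)}h^{(m)}g-h^{(m)}g'\|+C\|f\|/m\ \longrightarrow\ C\|D(\Pi_Zg-g')\| .
\]
The limit can be made arbitrarily small by the choice of $g'$. So $\Pi^{(m)}g\to\Pi_Zg$ in $H^1$, and $m^{-2}\|X\Pi^{(m)}g\|\to0$.

Take $\chi(\vec y)\in C_c^\infty$ and $\Theta_m=U^{-1}(\chi\,\Pi^{(m)}g)$. By what we have just shown, $\la\Theta_m,(1+x+G)\Theta_m\ra\to0$. Equation~(\ref{eig}) holds for test functions in any sector. Insert $\Theta_m$ into it and multiply by $m^\gamma$. The terms with $\beta\mu+G-e$ on the left vanish in the limit by the Schwarz inequality. The terms with $G\Phi$ and $e-E_0$ on the right are $O(m^{\gamma-1})$. By Eq.~(\ref{conv}) and density,
\begin{equation}
 \la\eta,\cK\xi\ra=-N\la\eta,s\ra\qquad\text{for all }\eta\in\Pi_Z\cX .\label{inner}
\end{equation}
The same limit in $\la\chi\,h^{(m)}(1-\Pi^{(m)})g,\xi_m\ra=0$ gives $\la\eta,D\xi\ra=0$ for $\eta\in(1-\Pi_Z)\cX$. This means that $\xi\in\Pi_Z\cX$.

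By Lemma~\ref{stab}, Eq.~(\ref{inner}) has only one solution in $\Pi_Z\cX$, so the whole family $\xi_m$ converges weakly. Consequently $m^{2\gamma}\ell_\psi(\Xi)\to N\la\xi,s\ra=-\la\xi,\cK\xi\ra$. With Eqs.~(\ref{conv}), (\ref{first}), and (\ref{shift}), this is Eq.~(\ref{mass}) with
\begin{equation}
 c_J=t(\psi_*,\psi_*)-\sup_{\eta\in\Pi_Z\cX}\frac{|\la\eta,s\ra|^2}{\la\eta,\cK\eta\ra}.\label{cJ}
\end{equation}
The right side contains none of $a$, $b$, $m_q$, and $E_0$. The matrix $\gamma_5$ of the light quark commutes with every operator in it and exchanges the functions $\psi_*$ for $k=\pm1$, up to a phase. Thus $c_J$ depends only on $\alpha_s$ and $J$, and Theorem~\ref{main} is proved.

\section{Physics related to the fractional power}
\begin{flushleft}
1) Dependence on the coupling
\end{flushleft}

The analyticity of Coulomb-Dirac projectors is a known idea (see Ref.~\cite{HS} for the massive case). Put $Y_\tau=(\vec\alpha\cdot\vec p+i\tau)^{-1}$ and $w=X^{-1/2}$. Then
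\[
 \Pi_Z-\Pi_0=\frac{Z}{2\pi}\int_{-\infty}^\infty Y_\tau w\,(1-ZwY_\tau w)^{-1}wY_\tau\,d\tau .
\]
Kato's inequality gives $\|wY_\tau w\|\le\pi/2$ and $\int\|wY_\tau f\|^2d\tau\le\pi^2\|f\|^2/2$. So $\Pi_Z$ is real analytic on $L^2$ for $|Z|<1/2$. Since $\Pi_Z=D^{-1}\Pi_ZD$, the same holds in the norm $\|pf\|$, and by interpolation on $\cX$. In particular $\Pi_Z-\Pi_0=O(\kappa)$ on $\cX$.

The supremum in Eq.~(\ref{cJ}) equals $\la\Pi_Zs,\mathcal T^{-1}\Pi_Zs\ra$, where $\mathcal T$ is the coercive form $\la\Pi_Z\eta,\cK\Pi_Z\eta\ra+\|(1-\Pi_Z)\eta\|_\cX^2$ on $\cX$. Measure $\vec y$ and $\vec X$ in units of $1/\kappa$. Then $\cX$ becomes independent of $\kappa$ up to equivalent norms, and $\cK$ becomes a polynomial in $\kappa$. Split $\psi_*$ by a smooth cutoff at $X=1$. Near a given coupling, the inner part is analytic in $[\cdot]_\nu$ with $\nu<\gamma$, and the outer part with $\nu>\gamma$. By Lemma~\ref{src}, $s$ and $t(\psi_*,\psi_*)$ are real analytic, and hence so is $c_J$. This includes $\kappa=0.18$, since all numerical inequalities above are strict.

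\begin{flushleft}
2) Diquark size and hyperfine splitting
\end{flushleft}

We now let $\kappa\to0$, with constants independent of $\kappa$. It suffices to take $k=-1$, for which $D\psi_*=0$ gives
\[
 \psi_*=\sqrt{\frac{1+\gamma}{2}}\,X^{\gamma-1}\left(1+\frac{iZ}{1+\gamma}\vec\alpha\cdot\vec n\right)\chi_J,\qquad \vec n=\vec X/X .
\]
Here $\chi_J$ is a constant spinor of total spin $J$, with $\beta\chi_J=\chi_J$ and $|\chi_J|^2=1/(4\pi)$. Note that $2-2\gamma=4\kappa^2+O(\kappa^4)$.

The average of $W$ in $\phi$ is $\overline W=(Z/X)(1+ZX/2)e^{-ZX}$. The other terms of $t$ carry a factor $\kappa^2$, since both the lower component and the gradient of $\psi_*$ carry a factor $\kappa$. Their $X$ integrals converge uniformly as $\gamma\to1$ and are proportional to $y^{2\gamma-1}$, whose average is $O(1/\kappa)$. Therefore
\begin{equation}
 t(\psi_*,\psi_*)=(1+\gamma)\,\Gamma(2\gamma)\,Z^{1-2\gamma}+O(\kappa).\label{tweak}
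\end{equation}

Next we show that, in the norm $\|\cdot\|_*$,
\begin{equation}
 s=W\phi\psi_*+\phi s_\infty+o(1),\qquad s_\infty=\kappa X^{\gamma-3}T\chi_J,\qquad
 T=\frac i2\vec\alpha\cdot\vec n+\vec s_\rho\cdot(\vec n\times\vec\alpha).\label{sweak}
\end{equation}
Consider a function bounded by $C\epsilon(1+\kappa y)\phi\,\omega^2X^{\gamma-1}$. By Eqs.~(\ref{dual}) and (\ref{rearr}), its squared norm is $O(\epsilon^2/\kappa^2)$. The region $X<\kappa^{-3}$ contributes only $O(\epsilon^2|\ln\kappa|)$, and the region $y>\kappa^{-2}$ an exponentially small amount. Every term of $s-W\phi\psi_*$, and also $\phi s_\infty$, obeys such a bound with $\epsilon=\kappa$. We may thus discard both regions.

In the remaining region, $\vec z_i=\vec X+O(\kappa X)$. Up to terms with $\epsilon=\kappa^2$, the operator $p^2/4$ gives the first part of $T$, the $B_i$ give the second, and $\vec A_i\cdot\vec p$ gives nothing. For the term $(\vec A_1-\vec A_2)\cdot\vec q\,\phi\psi_*$ we discard only $X<\kappa^{-3}$. What is left is orthogonal to $\phi$ at each $\vec X$. Its squared $L^2$ norm is $O(\kappa^5)$, because $|\vec A_1-\vec A_2|\le C\kappa y/(z_1z_2)$. By the gap of $h_\rho$, its squared dual norm is $O(\kappa^3)$. This proves Eq.~(\ref{sweak}).

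By Eq.~(\ref{dual}) and scaling, $\|W\phi\psi_*\|_*^2\le C\kappa^2\la y^{2\gamma}\ra=O(1)$. So $\|s\|_*$ is bounded. By Eq.~(\ref{smallk}), $\mathcal T$ differs from the inner product of $\cX$ by $O(\kappa)$. The supremum in Eq.~(\ref{cJ}) is therefore $\|\Pi_0s\|_*^2+O(\kappa)$, and it has three parts.

The part $\|\Pi_0W\phi\psi_*\|_*^2$ contains no heavy quark spin and is independent of $J$.

For the part $\|\Pi_0\phi s_\infty\|_*^2$, we use that the Fourier transform of $X^{\gamma-3}\vec n$ is $-id_\gamma\,p^{-\gamma-1}\vec p$, with $d_\gamma\to\sqrt{2/\pi}$. Since $T\chi_J$ is an eigenvector of $\beta$, the projector $\Pi_0=(1+\vec\alpha\cdot\vec p/p)/2$ gives a factor $1/2$. Acting on $\chi_J$, and with $\vec\sigma$ the light quark Pauli matrices,
\[
 T^\dagger T=\tfrac14+\vec s_{\rho T}^{\;2}+\vec s_{\rho T}\cdot\vec\sigma_T-(\vec s_\rho\cdot\vec n)(\vec\sigma\cdot\vec n).
\]
Its angular average is $19/12+\vec s_\rho\cdot\vec\sigma/3$. Hence
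\begin{equation}
 \|\Pi_0\phi s_\infty\|_*^2=\frac{\kappa^2d_\gamma^2}{2}\left(\frac{19}{12}+\frac{\vec s_\rho\cdot\vec\sigma}{3}\right)\int_0^\infty\frac{p^{1-2\gamma}\,dp}{1+p/4}
 \ \longrightarrow\ \frac1{4\pi}\left(\frac{19}{12}+\frac{\vec s_\rho\cdot\vec\sigma}{3}\right).\label{spin}
\end{equation}

The cross term involves only $\overline W\psi_*$, whose $L^1$ norm is $O(1/\kappa)$. Momenta $p<\kappa^2$ contribute $O(\kappa^2)$ to its squared dual norm. Momenta $p>\kappa^2$ contribute $O(\kappa^2|\ln\kappa|)$ to that of $s_\infty$. By the Schwarz inequality, the cross term tends to zero.

Since $\vec s_\rho\cdot\vec\sigma$ equals $1$ for $J=3/2$ and $-2$ for $J=1/2$, Eqs.~(\ref{tweak}) and (\ref{spin}) give Eq.~(\ref{weak}). The three analytic functions in Theorem~\ref{nonzero} have no zeros near $\alpha_s=0$, so they have finitely many in all. This completes the proof of Theorem~\ref{nonzero}.

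As a check, set $\gamma=1$ and $N^2=4\pi|\psi(0)|^2$ in the leading term. We get $6\pi|\psi(0)|^2/(\alpha_sm^2)$, which is the contact term of Ref.~\cite{AW} before running.

Equation~(\ref{mass}) also shows that the splitting of a $j=1/2$ doublet contains the term $(c_{3/2}-c_{1/2})N^2m^{-2\gamma}$. The same two constants $c_J$ serve for $\Xi_{QQ}$ and $\Omega_{QQ}$, for both parities, and for all radial excitations of the light quark.

\begin{flushleft}
3) Excited $\rho$ modes
\end{flushleft}

Let $\chi$ be a normalized bound state of $h_\rho$ with principal quantum number $N_\rho$, and with $s_\rho=1$ or $0$ for even or odd $L_\rho$. Its eigenvalue is $\varepsilon=(\alpha_s^2/9)(1-N_\rho^{-2})$. Put $\Phi=m^{3/2}\chi(m\vec r)\psi$, where $\psi$ is any normalized eigenfunction of $h$ with $E_0>0$. Lemma~\ref{src} applies to $\chi$, so Eq.~(\ref{conc}) holds with $E_0$ replaced by $E'=m\varepsilon+E_0$. Let $0<\Delta\le1$. At spectral points $e$ with $|e-E'|\ge\Delta$ we have $(e+C)/(e-E')^2\le Cm/\Delta^2$. In the state $\Phi$, therefore,
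\[
 \mathrm{Prob}\left\{\left|M-\left(2-\frac{\alpha_s^2}{9N_\rho^2}\right)m-b-E_0\right|\ge\Delta\right\}\le\frac{C\,m^{1-2\gamma}}{\Delta^2}\ \longrightarrow\ 0 .
\]
Every $\rho$ excitation is thus fixed by Eq.~(\ref{H}) through order $m^0$. This is weaker than Theorem~\ref{main}: these states lie among highly excited $\lambda$ levels, and we do not isolate single eigenvalues there.

\section{Summary}
We have proved an expansion of the masses and wave functions of the no-pair FWT Hamiltonian (\ref{H}), with both modes taken from that Hamiltonian. The first order terms are Eqs.~(\ref{E1}) and (\ref{wf}). For $j=1/2$, the next term in the mass is $c_JN^2m_Q^{-2\gamma}$. Apart from finitely many couplings it is present in both the masses and the hyperfine splittings, so a series in integer powers of $1/m_Q$ cannot be continued to the second order.

These are results for a potential model at fixed $\alpha_s\le0.27$, not for QCD. Spin forces between the heavy quarks and higher FWT terms are not included, and they would change the coefficients. We have not determined the terms beyond $m_Q^{-2\gamma}$. Since $2\gamma>1.86$, they would be needed for a numerical application to charm or bottom baryons.

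\end{document}
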